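\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\fl}{\mathbf{L}}
\newcommand{\fw}{\mathbf{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\omn}{\fl^{\mathrm{omn}}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\unc}{unc}

\title{Optimal Loss and the Value of Information\\ in Sparse Dynamic Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the smallest achievable loss in the dynamic matching market of Akbarpour, Li, and Oveis Gharan. Agents arrive according to a Poisson process, meet compatible agents at rate $d$, and perish unless they are matched within a random sojourn time $X>0$, which may have any distribution of finite variance. As $d\to\infty$, an omniscient planner loses a fraction $(1+o(1))\,\E[e^{-dX}]\,e^{-d\E[X]}$ of the agents. Our main result is that, if departures are announced a fixed time in advance, then the best online algorithm loses more by a factor converging to $e^{\pi^2/24}\approx1.51$. This factor depends neither on the sojourn distribution nor on the length of the notice. For arbitrary signals that reveal at least the moment of departure, we obtain the optimal exponent, and the whole trade-off between loss and waiting time, from a stopping problem for a single agent. In the original model, with exponential sojourn times and no notice, the optimal loss is $(1+o(1))\,e^{-d/2}/(d+1)$. An arbitrarily short notice therefore doubles the exponent.\\
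{\bf Keywords:} \texttt{Market design}, \texttt{dynamic matching}, \texttt{random assignment problem}
\end{abstract}

\section{Introduction}

In a kidney exchange or on a ride-sharing platform, participants arrive over time, can be paired with few of the others, and eventually leave. A planner has to decide whom to match and when, usually with imperfect knowledge of departures.

\citet{ALG20} introduced what has become a standard model of this problem. Agents arrive at a large Poisson rate $m$, any two are compatible with probability $d/m$, and an agent perishes unless she is matched within a random sojourn time $X$. An algorithm is judged by two quantities:
\begin{enumerate}
\item its \emph{loss}, the fraction of agents who perish, and
\item its \emph{waiting time}, the average time an agent spends in the market.
\end{enumerate}

Most of what is known concerns two algorithms. The \emph{greedy} algorithm tries to match an agent when she arrives. The \emph{patient} algorithm tries to match her when she is \emph{critical}, that is, about to perish. For exponential sojourn times of mean one, \citet{ALG20} show that greedy matching loses $\Theta(1/d)$, patient matching loses at most $\frac12e^{-d/2}$, and even an omniscient planner loses at least $e^{-d}/(d+1)$. \citet{BBKZ22} discovered that this comparison depends on the sojourn distribution. For unit sojourn times, they show that greedy matching loses at most $e^{-d/(2\ln2)}$, while every algorithm loses at least $e^{-2d}$.

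These bounds leave the underlying questions open. How small can the loss be? How much of it is caused by not knowing the future? What is information about departures worth? We answer these questions for large $d$. Write
\[
E:=\E[X]\qquad\text{and}\qquad\varphi(d):=\E[e^{-dX}].
\]
We say that agents \emph{give notice} if the planner learns of each departure some fixed time in advance, or on arrival if the sojourn is shorter than that.

\begin{theorem}[Informal version of Theorem~\ref{thm:notice}]
An omniscient planner has loss asymptotic to $\varphi(d)e^{-dE}$. If agents give notice, then the best online algorithm has loss asymptotic to $e^{\pi^2/24}\varphi(d)e^{-dE}$.
\end{theorem}

So the price of not knowing future arrivals is a universal constant. For unit sojourn times, departures can be read off from arrivals, and the optimal loss is asymptotic to $e^{\pi^2/24}e^{-2d}$. The constant comes from the $\zeta(2)$ limit of the random assignment problem, although the model has no matching costs. We show that an optimal planner should pair agents whose deadlines are as close as possible, and the differences of deadlines play the role of costs.

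Next, we let the planner observe an arbitrary signal about each agent, as long as it reveals when she is critical. Consider a rule that watches one agent's signal and may remove her. Let $\theta$ be the largest expected time for which she can be kept, subject to removing her \emph{before} she is critical with probability at least $1/2$.

\begin{theorem}[Informal version of Theorem~\ref{thm:general}]
The optimal loss is $\varphi(d)e^{-d\theta+o(d)}$. If the waiting time may not exceed $w\le\theta$, then the optimal loss is $\varphi(d)e^{-dw+o(d)}$.
\end{theorem}

This formula separates the two forces identified in earlier work. The factor $\varphi(d)$ depends only on the agents' sojourn behavior, as emphasized by \citet{BBKZ22}. The second factor measures the thickness that the planner's information allows her to sustain, as emphasized by \citet{ALG20}. We always have $E/2\le\theta\le E$. The original model sits at the lower end of this range, and there we also find the exact asymptotics.

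\begin{theorem}[Informal version of Theorem~\ref{thm:exp}]
If sojourn times are exponential with mean one and the planner only observes who is critical, then the optimal loss is asymptotic to $e^{-d/2}/(d+1)$.
\end{theorem}

This improves the guarantee for patient matching by a factor of $(d+1)/2$. It also shows that the value of information is discontinuous. Without notice the optimal exponent is $1/2$, and with any positive notice it is $1$.

All upper bounds rest on one device, which we call the \emph{safety net}. It reserves a small random part of the compatibility graph for emergencies. Added to a rule that keeps the market thick, it ensures that almost everyone who perishes was without a compatible agent in the pool throughout her sojourn. Minimizing an exponentially small loss then reduces to maximizing the size of the pool.

\section{Related Literature}

\subsection{Dynamic Matching Markets}

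The closest works are \citet{ALG20} and \citet{BBKZ22}, and we use the model of the latter. Our lower bounds start from an argument of \citet{ALG20}, who bound the loss by the probability that an agent meets no compatible agent, given the size of the pool. In particular, we claim no novelty for the lower bound in Theorem~\ref{thm:exp}. \citet{BBKZ22} use the same kind of argument to prove the lower bound $e^{-2dE}$ for general sojourn times. \citet{KZ21} study a bipartite version of the model. Greedy matching is asymptotically optimal in the market without departures of \citet{AAGK17} and in the dense, imbalanced market of \citet{ANS23}.

Other work measures the reward collected, rather than the fraction lost, against an omniscient planner. Examples are \citet{ABD23} for matching with deadlines and \citet{ANNS26} for matching with abandonment. Constant-factor guarantees on the reward do not control the exponentially small losses studied here. \citet{ONKM26} learn policies that use the compatibility graph. \citet{MNP20} study a trade-off between waiting time and random matching costs, which in their setting are part of the model.

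\subsection{Matchings in Random Graphs}

The minimum cost of a perfect matching under independent random edge costs was predicted by \citet{MP85} and established by \citet{Ald01}. Lemma~\ref{lem:local} adapts to points on a line the method of \citet{Was12}, who penalizes uncovered vertices and bounds the resulting recursion from both sides. The explicit solution of that recursion is also known \citep{PW17}. We include the short calculation. The idea of completing an almost perfect matching at small cost goes back to \citet{Ald92}. We need a version that controls the cost at every location and survives adversarial deletions. Giving priority to vertices of low degree, as the safety net does, is the principle behind the algorithm of \citet{KS81}.

\section{Model}

\subsection{Matching Markets}

Agents arrive during $[0,T]$ according to a Poisson process of rate $m$. Agent $v$ has an arrival time $a_v$, a sojourn time $X_v$, and a \emph{deadline} $b_v=a_v+X_v$. The sojourn times are independent copies of $X$. Throughout the paper, we assume
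\[
\p(X>0)=1\qquad\text{and}\qquad\E[X^2]<\infty.
\]
Jensen's inequality gives $\varphi(d)\ge e^{-dE}$. Each pair of agents is compatible with probability $p=d/m$, independently of everything else.

Agent $v$ is \emph{alive} during $[a_v,b_v]$ and \emph{critical} at time $b_v$. The \emph{pool} at time $t$ consists of the agents who are alive and unmatched, and $z_t$ denotes its size. An algorithm may match two compatible agents of the pool at any time. An agent who is not matched by her deadline perishes. Algorithms know $m$, $d$, and the law of $X$, and they may randomize.

\subsection{Information}

An \emph{information structure} is a filtration $(\mathcal F_s)_{s\ge0}$ for which $X$ is a stopping time. Each agent carries an independent copy, and $\mathcal F_s$ is what the planner knows about her at age $s$. The decisions of an \emph{online} algorithm up to time $t$ depend only on its own randomness, the arrivals and compatibilities up to time $t$, and each agent's copy of $\mathcal F_{t-a_v}$. An \emph{omniscient} algorithm knows the entire realization in advance.

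Under \emph{criticality information}, $\mathcal F_s$ is generated by the events $\{X\le u\}$ with $u\le s$. An information structure \emph{gives notice} if there is $\Delta>0$ such that $\{X\le u\}\in\mathcal F_s$ whenever $u\le s+\Delta$.

For $\alpha\in[0,1]$, define
\[
\theta(\alpha):=\sup\bigl\{\E[\tau\wedge X]:\p(\tau<X)\ge\alpha\bigr\},\qquad\theta:=\theta(1/2),
\]
where $\tau$ ranges over randomized stopping times with values in $[0,\infty]$. The function $\theta(\cdot)$ is nonincreasing. It is concave because stopping times can be mixed. Mixing $\tau=0$ and $\tau=\infty$ shows that $E/2\le\theta\le E$. With notice, the stopping times $(X-\delta)^+$ for small $\delta$ show that $\theta=E$.

\subsection{Objectives}

For a given algorithm, let $\fl(m,T)$ be the expected number of agents who perish by time $T$, divided by $mT$. Let $\fw(m,T):=\frac1{mT}\int_0^T\E[z_t]\,dt$ be the average waiting time. The \emph{loss} and the \emph{waiting time} of the algorithm are
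\[
\fl:=\limsup_{m,T\to\infty}\fl(m,T)\qquad\text{and}\qquad\fw:=\limsup_{m,T\to\infty}\fw(m,T).
\]
We write $\fl^*(d)$ for the infimum of $\fl$ over online algorithms, $\fl^*(d,w)$ for the infimum over online algorithms with $\fw\le w$, and $\omn(d)$ for the infimum over omniscient algorithms.

Unless stated otherwise, the symbols $\sim$, $o$, $O$, and $\Omega$ refer to $d\to\infty$. The phrase ``with high probability'' (whp) refers to $m\to\infty$ with all other parameters fixed.

\section{Analysis of Markets with Notice}

In this section, we prove our main result.

\begin{theorem}\label{thm:notice}
For every sojourn distribution, $\omn(d)\sim\varphi(d)e^{-dE}$. If the information structure gives notice, then
\[
\fl^*(d)\sim e^{\pi^2/24}\,\varphi(d)\,e^{-dE}.
\]
\end{theorem}

\subsection{Outline of the Proof}

An agent is certainly lost if she is compatible with nobody in the pool at her arrival and with nobody who arrives during her sojourn. If the pool has size $\psi m$, this has probability about $\varphi(d)e^{-d\psi}$. The safety net makes all other ways of being lost negligible. Hence, we have to determine the largest sustainable pool size up to an error of $o(m/d)$.

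If nobody were matched, the pool would have size about $Em$. A pair must be matched by the earlier of its two deadlines, so the other agent leaves prematurely by at least the difference of the deadlines. The planner should therefore find an almost perfect matching of minimum total deadline difference. The relevant differences are of order $1/d$, so notice makes this an offline problem. Its value turns out to be $\pi^2/(24d)$ per agent.

Two points require care. Since $e^{-d\psi}$ is convex in $\psi$, the pool has to be large at almost every moment and not merely on average. Moreover, the planned matching has to tolerate the removal of agents by other parts of the algorithm.

\subsection{Matching Agents with Close Deadlines}

Let $G(K,N)$ be the random graph whose vertices form a Poisson process of intensity $N$ on $[0,K)$ and in which each pair is joined independently with probability $1/N$. For this graph, whp refers to $N\to\infty$. The length of an edge is the distance between its endpoints.

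For a matching $M$, let $\len(M)$ be its total length and $\unc(M)$ the number of uncovered vertices. Let $c_M(x)$ be the number of its edges $\{u,v\}$ with $u\le x\le v$, so that $\len(M)=\int_0^Kc_M(x)\,dx$. For $\lambda>0$, let $M_\lambda$ be a matching that minimizes $\len(M)+\frac\lambda2\unc(M)$. The next two lemmas are proved in Appendix~\ref{app:graph}.

\begin{lemma}\label{lem:local}
There are numbers $\kappa(\lambda)$ with $\lim_{\lambda\to\infty}\kappa(\lambda)=\pi^2/24$ and the following property. For all $\lambda,\eps>0$, there is $r$ such that
\[
\p\bigl(|c_{M_\lambda}(x)/N-\kappa(\lambda)|>\eps\bigr)\longrightarrow0\qquad(N\to\infty),
\]
uniformly in $K$ and $x\in[r,K-r]$.
\end{lemma}

\begin{lemma}\label{lem:plan}
For every $\eps\in(0,1/4]$, there is $C$ such that the following holds whp for arbitrarily large values of $K$. For every set $D$ of at most $\eps N$ vertices, $G(K,N)-D$ has a matching $M$ that leaves at most $K^{-1/2}N$ of its vertices uncovered and satisfies
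\[
c_M(x)\le CN\ \text{ for all }x,\qquad c_M(x)\le\bigl(\tfrac{\pi^2}{24}+5\eps\bigr)N\ \text{ for }x\in[C,K-C].
\]
\end{lemma}

\subsection{Lower Bounds on the Loss}

The results of this subsection hold for every information structure.

\begin{proposition}\label{prop:tradeoff}
Every online algorithm satisfies $\fl\ge\varphi(d)e^{-d\fw}$. Moreover, $\omn(d)\ge\varphi(d)e^{-dE}$.
\end{proposition}

\begin{proof}
Fix $R>0$ and consider an agent who arrives at time $t\le T-R$ and has $X\le R$. She perishes by time $T$ if she is incompatible with the current pool and with all agents arriving during her sojourn. The algorithm is online, so the current pool is independent of her compatibilities, her sojourn time, and later arrivals. Compatible agents arrive at rate $d$. Mecke's equation \citep[Theorem~4.1]{LP17} and Jensen's inequality give
\begin{align*}
\fl(m,T)&\ge\E[e^{-dX};X\le R]\cdot\frac1T\int_0^{T-R}\E[(1-p)^{z_t}]\,dt\\
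&\ge\E[e^{-dX};X\le R]\cdot\Bigl((1-p)^{m\fw(m,T)}-\frac RT\Bigr).
\end{align*}
Let $m,T\to\infty$ and then $R\to\infty$. For an omniscient algorithm, replace the pool by the set of all agents alive at time $t$. The number of these who are compatible with the new agent is Poisson with mean at most $dE$.
\end{proof}

\begin{proposition}\label{prop:zeta}
For every $\lambda>0$, every algorithm satisfies $d\fw\le dE-\kappa(\lambda)+\frac\lambda2\fl$.
\end{proposition}

\begin{proof}
Add fictitious agents who arrive at rate $m$ before time $0$. Then the deadlines in $[0,T)$ form a Poisson process of rate $m$. After stretching time by the factor $d$, these deadlines and the corresponding compatibilities form a copy of $G(dT,m/d)$.

Let $M$ consist of the pairs matched by the algorithm that lie in this graph. An uncovered vertex has perished, is fictitious, or is matched with an agent alive at time $T$. Hence, $\E[\unc(M)]\le mT\,\fl(m,T)+2mE$. In each pair $\{u,v\}$, one agent leaves at least $|b_u-b_v|$ time units before her deadline. Summing over the real agents,
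\[
d\int_0^Tz_t\,dt\le d\sum_vX_v-\len(M)\le d\sum_vX_v-\len(M_\lambda)+\frac\lambda2\unc(M),
\]
where the last step uses the optimality of $M_\lambda$. Lemma~\ref{lem:local} with $N=m/d$ and $K=dT$ gives $\liminf_{m,T\to\infty}\E[\len(M_\lambda)]/(mT)\ge\kappa(\lambda)$. Take expectations and divide by $mT$.
\end{proof}

Together, the two propositions show that every online algorithm satisfies
\[
\fl\,e^{\lambda\fl/2}\ge e^{\kappa(\lambda)}\varphi(d)e^{-dE}.
\]
We may assume $\fl\le d^{-2}$, since otherwise the claimed lower bound is trivial for large $d$. Letting $d\to\infty$ and then $\lambda\to\infty$ proves both lower bounds of Theorem~\ref{thm:notice}.

\subsection{The Safety Net}\label{sec:net}

This construction also works for every information structure. Fix constants $\gamma\in(0,1/4]$ and $\sigma>0$. Let $d$ be large, let $h\in[d^{-1},d^{-1/2}]$, and put $k:=\lceil\gamma\sigma d/2\rceil$. With $t_j:=jh$, the interval $[t_j,t_{j+1})$ is called \emph{period} $j$.

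\paragraph{Epochs.}
Let $R:=d^2$. The planner treats an agent as critical at age $X\wedge R$, and in all upper bounds the words ``deadline'' and ``alive'' refer to this truncated sojourn. Truncation lowers the mean by at most $\E[X^2]/R=O(d^{-2})$ and raises $\varphi(d)$ by at most $e^{-d^3}$.

Let $S\ge Re^{3dE}$ be a multiple of $h$ that does not depend on $m$ or $T$. The planner cuts time into \emph{epochs} of length $R+S$ and treats the arrivals of each epoch as a separate market. It therefore suffices to analyze one epoch as $m\to\infty$. We identify it with $[-R,S]$. Nobody is matched before time $0$, so the set of agents alive is stationary on $[0,S]$. Agents arriving in $[0,S-R]$ are called \emph{regular}. The others form a fraction of at most $2e^{-3dE}$, and we count them as lost.

\paragraph{Public and private edges.}
Let $p_0:=(1-2\gamma)p$ and define $p_1$ by $1-p=(1-p_0)(1-p_1)^2$. Then $\gamma p\le p_1\le p$. For each pair $\{u,v\}$, take three independent indicators: a \emph{public} one of mean $p_0$, and two \emph{private} ones, $u\to v$ and $v\to u$, of mean $p_1$. The pair is compatible if and only if one of them equals $1$. The planner can generate these indicators from their conditional law, given the compatibility she observes. The indicator $v\to u$ \emph{belongs to} $v$. If it equals $1$, then $u$ is a \emph{private neighbor} of $v$.

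\paragraph{The algorithm.}
The planner maintains a \emph{main pool} $P$ and a \emph{waiting room} $Q$. At time $0$, $Q$ is empty and $P$ is a prescribed set of agents alive. An agent \emph{passes a check} if she has at least $k$ private neighbors in $P$. To \emph{rescue} an agent means to remove her from $P$ and match her with a private neighbor who was in $P$ at her last passed check and is still in $P$. If there is no such neighbor or no such check, she is \emph{abandoned}. Ties are broken by order of arrival.
\begin{enumerate}
\item[(R1)] An arriving agent who is compatible with a member of $Q$ is matched with such a member. Otherwise she is checked, and she joins $P$ if she passes. If she fails, she is matched with a compatible member of $P$. If there is none, she joins $Q$, where she stays until she is matched or reaches her deadline.
\item[(R2)] At each time $t_j\ge0$, all members of $P$ are checked simultaneously. Those who fail are rescued one after another, skipping those who have left $P$ in the meantime.
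\item[(R3)] A \emph{base rule} may at any time match two members of $P$ along a public edge, or request that a member of $P$ be rescued. It must do one of these for each member of $P$ who becomes critical. It observes the signals, the public edges, and the evolution of $P$, but no private indicators. At time $t_j$, it acts after (R2).
\end{enumerate}

An \emph{incident} is a failed check or a requested rescue. An agent is \emph{exceptional} if she arrives after time $0$ and does not join $P$, or if she leaves $P$ other than by a match of the base rule. The run is \emph{orderly} as long as $|P|\ge\sigma m$ and the base rule has requested at most $d^{-9}m$ rescues in each period. The next two lemmas are proved in Appendix~\ref{app:net}.

\begin{lemma}\label{lem:exceptional}
Whp, the following holds at every step before which the run has been orderly. Each period so far contains at most $d^{-8}m$ incidents, and at most $d^{-4}m$ of the agents who have become exceptional are alive at some time of the current period.
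\end{lemma}

\begin{lemma}\label{lem:net}
Let $\psi\colon[0,S]\to[\sigma,E]$ be a deterministic step function. Suppose that whp the run is orderly throughout, $|P|\ge\psi(t)m$ at every time $t$, and at most $10hm$ agents leave $P$ in each period. Then
\[
\fl\le(1+o(1))\,\varphi(d)\cdot\frac1S\int_0^Se^{-d\psi(t)}\,dt.
\]
\end{lemma}

Our base rules use \emph{probes}. When $v$ probes a set $A\subseteq P\setminus\{v\}$, the rule reads the public indicators between $v$ and $A$ and matches $v$ with a public neighbor in $A$, if there is one. Rules (R1) and (R2) never read a public indicator between two agents who both enter $P$. Hence, if the base rule has not read these indicators before, the probe fails with probability
\begin{equation}\label{eq:probe}
(1-p_0)^{|A|}\le e^{-d|A|/(2m)},
\end{equation}
conditionally on everything read so far. The failures among probes of sets of a given minimum size are thus dominated by independent Bernoulli variables. An epoch has a bounded number of periods, so we may apply the law of large numbers to all periods at once.

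\subsection{Loss Guarantee with Notice}\label{sec:upper}

Fix $\eps\in(0,1/4]$ and set $\gamma=\eps$ and $\sigma=E/2$. Take $C$ and $K$ from Lemma~\ref{lem:plan}, with $K$ so large that $5K^{-1/2}\le\eps$ and $\frac{2C}Ke^{2(C+1)}\le\eps$. Define
\[
d_0:=(1-2\gamma)d,\quad N:=\frac m{d_0},\quad h:=\frac K{d_0},\quad\ell:=\lceil10\log_2d\rceil,\quad n:=2K^{-1/2}N.
\]
The \emph{block} $B_j$ consists of the agents whose deadline lies in period $j$. For $0\le j<S/h$, stretching time by the factor $d_0$ turns the deadlines and public edges of $B_j$ into a copy of $G(K,N)$.

\paragraph{The base rule.}
Initially, $P$ contains all agents alive. At time $t_j$, the rule chooses a matching $M_j$ of the public graph on $B_j\cap P$ with the properties listed in Lemma~\ref{lem:plan}. If none exists, then $M_j=\emptyset$.

When a member of $P$ becomes critical in period $j$, she is matched with her partner in $M_j$, provided that she has one and this partner is still in $P$. Otherwise she is a \emph{straggler}. A straggler probes $B_{j+1}\cap P,\dots,B_{j+\ell}\cap P$ in this order until a probe succeeds. We call these probes stages $1,\dots,\ell$. If all of them fail, she reaches stage $\ell+1$, where the rule requests her rescue.

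The rule looks ahead by $(\ell+1)h=O(\ln d/d)$ time units, which is less than $\Delta$ for large $d$. The matchings $M_j$ depend only on pairs within a block, and the probes read only pairs from different blocks, each at most once. Thus, \eqref{eq:probe} applies.

\begin{proof}[Proof of the online upper bound in Theorem~\ref{thm:notice}]
For large $d$, the following statements hold whp for all periods $0\le j<S/h$.
\begin{enumerate}
\item[(a)] The conclusion of Lemma~\ref{lem:plan} holds for $B_j$, and the conclusion of Lemma~\ref{lem:exceptional} holds.
\item[(b)] At all times, at least $(E-O(d^{-2}))m$ agents are alive. The block $B_j$ has at most $2hm$ members, and at most $n/4$ of them arrive after $t_j$. For $1\le i\le\ell$, at least $\frac34KN$ members of $B_{j+i}$ arrive before $t_j$.
\item[(c)] For $1\le i\le\ell$, consider the stage-$i$ probes in period $j$ whose target has at least $KN/2$ members. Among the first $2^{1-i}n$ of them, at most $2^{-i}n$ fail.
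\end{enumerate}
Here, (b) follows from the law of large numbers because $hm=KN$ and $\p(X\le(\ell+1)h)\to0$. Statement (c) holds because each such probe fails with probability at most $e^{-K/2}\le1/4$.

Assume (a)--(c). We show by induction over the steps of the algorithm that the run is orderly and that
\begin{equation}\label{eq:stages}
\text{in each period, at most $2^{1-i}n$ stragglers reach stage $i$}\qquad(1\le i\le\ell+1).
\end{equation}
Suppose that this holds before some step of period $j$. By (a), at most $d^{-4}m\le n/4$ exceptional agents are alive during this period. By \eqref{eq:stages}, each block has lost at most $\sum_{i\ge1}2^{1-i}n=2n$ members to probes.

A member of $B_j$ who is missing from $P$ at time $t_j$ has not arrived yet, is exceptional, or was taken by a probe. There are at most $\frac52n\le\eps N$ such members, so $M_j$ has the properties in Lemma~\ref{lem:plan}. After time $t_j$, no probe takes a member of $B_j$. Hence, a straggler of period $j$ was left uncovered by $M_j$, arrived after $t_j$, or has an exceptional partner. This gives at most $n/2+n/4+n/4=n$ stragglers.

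Each probed set has at least $\frac34KN-2n-n/4\ge KN/2$ members. So (c) yields \eqref{eq:stages} for all $i$. In particular, at most $2^{-\ell}n\le d^{-9}m$ rescues are requested in the period.

It remains to bound $|P|$ at a time $t$ in period $j$. An agent who is alive but not in $P$ is of one of three kinds.
\begin{itemize}
\item She is exceptional. There are at most $d^{-4}m$ such agents.
\item She was matched by a probe. A straggler of period $j-i$ with $i\ge1$ can take an agent alive at time $t$ only at stage $i$ or later. So there are at most $n+\sum_{i\ge1}2^{1-i}n+1\le2\eps N$ such agents, where the final $1$ accounts for an agent who is critical at time $t$.
\item She was matched along an edge of $M_j$. There are at most $c_{M_j}(d_0(t-t_j))+1$ such agents.
\end{itemize}
Consequently, $|P|\ge\psi(t)m$, where
\[
\psi(t):=\begin{cases}
E-(\frac{\pi^2}{24}+8\eps)/d_0&\text{if }d_0(t-t_j)\in[C,K-C],\\
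E-(C+1)/d_0&\text{otherwise.}
\end{cases}
\]
Since $\psi\ge\sigma$ for large $d$, the induction is complete.

Every match of the base rule contains a critical agent, so at most $4hm+d^{-4}m\le10hm$ agents leave $P$ in a period. Lemma~\ref{lem:net} and $d/d_0\le2$ now give
\[
\limsup_{d\to\infty}\frac{\fl^*(d)}{\varphi(d)e^{-dE}}\le\exp\Bigl(\frac{\pi^2/24+8\eps}{1-2\eps}\Bigr)+\frac{2C}Ke^{2(C+1)}.
\]
The last term is at most $\eps$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\subsection{Loss Guarantee of the Omniscient Planner}

\begin{proof}[Proof of the omniscient upper bound in Theorem~\ref{thm:notice}]
The planner simulates the algorithm of Section~\ref{sec:upper} with $\eps=1/4$ and one change. Before an arriving agent $v$ is sent to $Q$, the planner looks for an agent $u$ who is alive, compatible with $v$, and part of an intact pair $\{u,u'\}$ formed by the base rule. If there is one, she dissolves this pair, matches $v$ with $u$, and rescues $u'$.

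The new partner of $u'$ was in $P$ at the last passed check of $u'$, so their sojourns overlap. Therefore, an omniscient planner can carry out the final matching of the simulation.

The new step occurs only after $v$ has failed a check. It makes at most two agents exceptional, namely $v$ and the new partner of $u'$. The indicators it reads either involve $v$, who never enters $P$, or belong to $u'$, who has left $P$. Hence, the proof of Lemma~\ref{lem:exceptional} and the induction of Section~\ref{sec:upper} are unaffected. The proof of Lemma~\ref{lem:net} changes in two places.

First, the rescue of $u'$ takes place at most $\ell$ periods after her last passed check. We therefore replace $20hm$ by $10(\ell+1)hm$ in \eqref{eq:abandon}. As $\ell h=O(\ln d/d)$, the bound is still $e^{-\Omega(d\ln d)}$.

Second, an agent now enters $Q$ only if she is incompatible with every agent alive who is in $P$ or in an intact pair of the base rule. Every other agent alive is exceptional or belongs to a pair dissolved during the last $R$ time units. By Lemma~\ref{lem:exceptional}, there are at most $2d^{-4}m$ of these. So we may replace $|P|$ in the entry rate of $Q$ by a number that is at least $(E-O(d^{-2}))m$. The resulting loss is at most $(1+o(1))\varphi(d)e^{-dE}$.
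\end{proof}

\section{Analysis of Markets with General Information}

\subsection{Loss and Waiting Time}

\begin{theorem}\label{thm:general}
For every information structure and every fixed $w\in(0,\infty]$,
\[
\fl^*(d,w)=\varphi(d)\,e^{-d\min\{w,\theta\}+o(d)}.
\]
Moreover, $\fl^*(d)\ge(1-o(1))\,\varphi(d)e^{-d\theta}$.
\end{theorem}

\begin{proof}
\emph{Lower bounds.} Consider an online algorithm. Let $\tau_v$ be the age at which $v$ is matched, with $\tau_v=\infty$ if she is not matched by time $T$. Conditionally on everything except her own signal and sojourn time, $\tau_v$ is a stopping time. Let $\alpha_v$ be the conditional probability that $\tau_v<X_v$. Then her conditional expected waiting time is at most $\theta(\alpha_v)$.

Deadlines are almost surely distinct, so every matched pair contains an agent with $\tau_v<X_v$. In expectation, at most $mE$ agents are alive at time $T$. Hence,
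\[
\frac1{mT}\,\E\sum_v\alpha_v\ge\frac12\Bigl(1-\fl(m,T)-\frac ET\Bigr).
\]
Since $\theta(\cdot)$ is concave and nonincreasing with values in $[0,E]$, we have $\theta(\alpha)\le\theta+2E(\frac12-\alpha)^+$. Jensen's inequality, applied to $\theta(\cdot)$ and the average over all agents, now yields $\fw\le\theta+E\,\fl$.

By Proposition~\ref{prop:tradeoff}, $\fl\ge\varphi(d)e^{-d\theta-dE\,\fl}$. As before, we may assume $\fl\le d^{-2}$, and the second claim follows. If $\fw\le w$, the same proposition also gives $\fl\ge\varphi(d)e^{-dw}$.

\emph{Upper bound.} Fix $0<w'<\min\{w,\theta\}$. By concavity, $\theta(\cdot)$ is continuous at $1/2$. After mixing with $\tau=0$ if necessary, we thus find a randomized stopping time $\tau$ and a number $\beta>0$ with
\[
\E[\tau\wedge X]=w'\qquad\text{and}\qquad\p(\tau<X)>\tfrac12+2\beta.
\]
We use the safety net with $\gamma=1/4$, $\sigma=w'/2$, and $h=d^{-1/2}$. An agent is \emph{released} at age $\tau$ if $\tau<X\wedge R$. Let $A_j$ be the set of agents released in period $j-1$. Initially, $P$ contains the agents alive who were not released before time $-h$. The base rule is as follows.
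\begin{itemize}
\item At time $t_j$, it clears $A_{j-1}\cap P$. As long as this set has more than $\beta hm$ members, one of them probes the others. Then each remaining member probes $A_j\cap P$.
\item A member of $P$ who becomes critical in period $j$ probes $A_j\cap P$.
\item If a probe fails, the rule requests the rescue of the probing agent.
\end{itemize}
A probing agent leaves $P$ at once, so no indicator is read twice.

Call an agent \emph{early} if $\tau+2h<X\wedge R$. For large $d$, this has probability at least $\frac12+2\beta$. Released agents leave $P$ within time $2h$, so an early agent never becomes critical in $P$. Whp, in each period at least $(\frac12+\beta)hm$ early agents are released, at most $(\frac12-\beta)hm$ other agents reach their deadline, and the total numbers of releases and of deadlines are each at most $2hm$.

As long as the run is orderly, the number of early members of $A_j\cap P$ during period $j$ is therefore at least
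\[
(\tfrac12+\beta)hm-(\tfrac12-\beta)hm-\beta hm-d^{-4}m\ge\beta hm/2.
\]
So every probed set has at least $\beta hm/2$ members. By \eqref{eq:probe}, each probe fails with probability at most $e^{-\beta\sqrt d/4}$, and whp at most $d^{-9}m$ rescues are requested per period.

The base rule removes only agents who are released or critical. By the law of large numbers and Lemma~\ref{lem:exceptional},
\[
|P|\ge\bigl(\E[\tau\wedge X\wedge R]-d^{-2}\bigr)m\ge(w'-O(d^{-2}))m.
\]
Hence, whp the run remains orderly. An agent who leaves $P$ in period $j$ is critical, exceptional, or in $A_{j-1}\cup A_j$, so there are at most $10hm$ of them. Lemma~\ref{lem:net} gives $\fl\le(1+o(1))\varphi(d)e^{-dw'}$.

Finally, a regular agent who is not exceptional waits at most $(\tau\wedge X)+2h$. All other agents form an expected fraction $o(1)$. Since $\E[X^2]<\infty$, the Cauchy--Schwarz inequality shows that they contribute $o(1)$ to the waiting time. Thus, $\fw\le w'+o(1)\le w$ for large $d$. Letting $w'$ increase to $\min\{w,\theta\}$ completes the proof.
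\end{proof}

Under criticality information, a stopping rule amounts to a random threshold on the agent's age. So $\theta$ is the value at $1/2$ of the upper concave envelope of the points $(\p(X>s),\E[X\wedge s])$, $s\in[0,\infty]$. For example, $\theta=3/4$ if $X$ is uniform on $[0,2]$.

\subsection{Exponential Sojourn Times}

In the original model, patient matching becomes asymptotically optimal once the safety net is added.

\begin{theorem}\label{thm:exp}
If $X$ is exponential with mean one, then under criticality information
\[
\fl^*(d)\sim\frac{e^{-d/2}}{d+1}.
\]
\end{theorem}

\begin{proof}
Here $\varphi(d)=1/(d+1)$. By memorylessness, $\E[\tau\wedge X]=\p(X\le\tau)$ for every stopping time, so $\theta=1/2$. The lower bound follows from Theorem~\ref{thm:general}.

For the upper bound, take $\gamma=\sigma=1/4$ and $h=1/d$, and let $P$ initially contain all agents alive. A critical member of $P$ probes the rest of $P$, and her rescue is requested if the probe fails. Whp, each period contains at most $2hm$ deadlines. By \eqref{eq:probe}, whp at most $d^{-9}m$ rescues are requested per period as long as $|P|\ge m/4$.

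Let $y_t=|P|/m$ at time $t$. The algorithm does not know future deadlines, so members of $P$ reach their untruncated deadlines at total rate $my_t$. By Doob's inequality, whp the number of these events up to time $t$ differs from $m\int_0^ty_u\,du$ by at most $m^{2/3}$, for all $t\le S$. Agents reach age $R$ at rate at most $me^{-R}$. Each critical agent causes the base rule to remove at most two agents, and all other removals concern exceptional agents.

Put $\eta=2d^{-3}$. By Lemma~\ref{lem:exceptional}, whp any two moments $s\le t$ before which the run is orderly satisfy
\[
y_t\ge y_s+\int_s^t(1-2y_u)\,du-\eta\,(t-s+1).
\]
Whp, $P$ starts with more than $m/2$ members. Given $t$, let $s\le t$ be the last moment at which $y_s\ge\frac12-\eta$, where moments just before a step of the algorithm are allowed. The integrand is at least $2\eta$ between $s$ and $t$, so $y_t\ge\frac12-2\eta$. In particular, the run remains orderly. At most $4hm+d^{-4}m$ agents leave $P$ per period, and Lemma~\ref{lem:net} with $\psi=\frac12-2\eta$ proves the claim.
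\end{proof}

\section{Discussion and Conclusion}

Table~\ref{tab:results} summarizes our results. With notice, the optimal online loss and the omniscient loss differ by the same factor for all sojourn distributions. Without notice, the gap is exponentially large whenever $\theta<E$.

\begin{table}[ht]
\centering
\caption{Optimal loss as $d\to\infty$, up to factors $1+o(1)$.}\label{tab:results}
\begin{tabular}{@{}llll@{}}
\toprule
sojourn time&criticality information&notice&omniscient\\
\midrule
general&$\varphi(d)e^{-d\theta+o(d)}$&$e^{\pi^2/24}\varphi(d)e^{-dE}$&$\varphi(d)e^{-dE}$\\[2pt]
exponential, mean one&$e^{-d/2}/(d+1)$&$e^{\pi^2/24}e^{-d}/(d+1)$&$e^{-d}/(d+1)$\\[2pt]
unit&$e^{\pi^2/24}e^{-2d}$&$e^{\pi^2/24}e^{-2d}$&$e^{-2d}$\\
\bottomrule
\end{tabular}
\end{table}

The results also show what instantaneous matching gives up. By Proposition~\ref{prop:tradeoff}, every online algorithm with waiting time $O(1/d)$ loses $\Omega(\varphi(d))$. This includes the greedy algorithm, whose waiting time is at most $6/(5d)$ \citep{BBKZ22}. Such algorithms can have exponentially small loss only if sojourn times are bounded away from zero. For unit sojourn times, they attain at most half of the optimal exponent.

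Several questions remain open. Our statements are asymptotic in $d$, and we give no rate of convergence in Theorem~\ref{thm:notice}. We have not considered the running time needed to find the matchings $M_j$. Without notice, we determine only the exponent for general sojourn distributions, and our upper bounds do not cover planners who cannot tell when an agent is critical. Finally, we assume that notice is truthful. Since it can double the exponent, it would be valuable to know whether it can be elicited from strategic agents.

\appendix

\section{Technical Lemmas on Random Graphs}\label{app:graph}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Edges longer than $\lambda$ are never used by $M_\lambda$, so we discard them and call the remaining graph $G$. Give an edge of length $l$ the weight $\lambda-l$. Then $M_\lambda$ is a matching of maximum weight.

For a subgraph $H$, let $\nu(H)$ be the maximum weight of a matching, and put $g(u,H):=\nu(H)-\nu(H-u)\in[0,\lambda]$. Distinguishing by the partner of $u$ gives
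\begin{equation}\label{eq:recursion}
g(u,H)=\max\Bigl\{0,\ \max_{v\sim u}\bigl(w_{uv}-g(v,H-u)\bigr)\Bigr\},
\end{equation}
where $w_{uv}$ denotes the weight. For an edge $e=\{u,v\}$, we have
\[
\nu(G-e)-\nu(G-u-v)=g(u,G-e)+g(v,G-u).
\]
So $e\in M_\lambda$ if $w_e$ is larger than this sum, and $e\notin M_\lambda$ if it is smaller.

Let $g_n$ be the value obtained by iterating \eqref{eq:recursion} $n$ times and inserting $0$ at depth $n$. The recursion reverses order, so $g_n\le g\le g_{n+1}$ for even $n$. Fix an even $n$, let $r=(n+3)\lambda$, and let $x\in[r,K-r]$. These bounds, for all edges spanning $x$, depend only on the part of $G$ in $[x-r,x+r]$. Their law is therefore the same for all $K$ and $x$.

Explore $G$ from the two ends of such an edge up to depth $n+1$. As $N\to\infty$, the probability of finding a cycle tends to zero, and we see two independent Galton--Watson trees. In these trees, the weights of the edges from a vertex to its children form a Poisson process of rate $2$ on $[0,\lambda]$. The rate is $2$ because neighbors lie in both directions. Explorations from two different edges are asymptotically independent. The expected number of edges spanning $x$ with length in $dl$ is $Nl\,dl$. By the second moment method, whp $c_{M_\lambda}(x)/N$ lies, up to any fixed error, between $\kappa_{n+1}$ and $\kappa_n$, where
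\[
\kappa_n:=\int_0^\lambda l\,\p(g_n+g_n'<\lambda-l)\,dl=\frac12\,\E\bigl[((\lambda-g_n-g_n')^+)^2\bigr].
\]
Here, $g_n$ and $g_n'$ are computed on independent trees. It remains to show that $\kappa_n$ converges and to identify the limit.

The distribution function $F_n$ of $g_n$ on $[0,\lambda]$ satisfies $F_0=1$ and
\[
F_{n+1}(y)=\exp\Bigl(-2\int_0^{\lambda-y}F_n\Bigr).
\]
The even iterates decrease to a limit $F$, and the odd iterates increase to a limit $\tilde F\le F$. These satisfy $F(y)=\exp(-2\int_0^{\lambda-y}\tilde F)$ and $\tilde F(y)=\exp(-2\int_0^{\lambda-y}F)$. Differentiating, we get
\[
F'(y)=2F(y)\tilde F(\lambda-y)=\tilde F'(\lambda-y),
\]
so $F(y)+\tilde F(\lambda-y)$ is constant. As $F(\lambda)=\tilde F(\lambda)=1$, it follows that $F(0)=\tilde F(0)=:q$. Thus, $\int_0^\lambda F=\int_0^\lambda\tilde F$, and hence $F=\tilde F$. So $\kappa_n$ converges to a limit $\kappa(\lambda)$.

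We now have $F(y)+F(\lambda-y)=1+q$ and $F'=2F(1+q-F)$. Therefore,
\[
F(y)=\frac{1+q}{1+e^{-2(1+q)(y-\lambda/2)}},\qquad q=e^{-(1+q)\lambda}.
\]
Let $g$ have distribution function $F$, put $Y=\lambda/2-g$, and let $Y'$ be an independent copy of $Y$. Then $\kappa(\lambda)=\frac12\E[((Y+Y')^+)^2]$. As $\lambda\to\infty$, we have $q\to0$, and $Y$ converges to the law with distribution function $1/(1+e^{-2y})$. This law is symmetric and has variance $\pi^2/12$. Since $\p(Y\ge y)\le2e^{-2y}$ for all $\lambda$, the expectations converge, and
\[
\kappa(\lambda)\longrightarrow\frac12\cdot\frac12\cdot\frac{\pi^2}6=\frac{\pi^2}{24}.\qedhere
\]
\end{proof}

For the proof of Lemma~\ref{lem:plan}, we need short augmenting paths. An \emph{$s$-cell} is an interval $[is,(i+1)s)$ with integer $i$. The \emph{new} edges of an augmenting path are those outside the current matching.

\begin{lemma}\label{lem:augment}
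If $s$ is sufficiently large and $K$ is a multiple of $s$, then the following holds whp in $G=G(K,N)$. Let $D$ be a set of at most $s^{1/4}N$ vertices, and let $M$ be a matching of $G-D$ whose edges have length at most $3s$. Let $I$ be an $s$-cell that contains at least $s^{-1/2}N$ uncovered vertices of $G-D$. Then $G-D$ has an augmenting path with both ends in $I$ and at most three new edges. Each new edge lies inside one of the (at most) seven $s$-cells closest to $I$.
\end{lemma}

\begin{proof}
Whp, all degrees are at most $\sqrt N$ and every $s$-cell has between $0.9sN$ and $1.1sN$ vertices. We claim that whp every $s$-cell also has the following properties.
\begin{enumerate}
\item[(i)] Every set of $\lceil s^{-1/2}N\rceil$ vertices of the cell has at least $s^{1/3}N$ neighbors among the other vertices of the cell.
\item[(ii)] Any two disjoint sets of at least $s^{1/4}N$ vertices of the cell are joined by an edge.
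\end{enumerate}
If (i) fails, there are sets $U$ and $U'$ of sizes $\lceil s^{-1/2}N\rceil$ and $\lfloor s^{1/3}N\rfloor$ such that $U$ has no neighbor in the cell outside $U\cup U'$. There are at most $\exp(O(s^{1/3}\ln s)N)$ choices, and each has this property with probability at most $\exp(-s^{1/2}N/2)$. For (ii), there are at most $\exp(O(s^{1/4}\ln s)N)$ pairs of sets of the minimum size, and each spans no edge with probability at most $\exp(-s^{1/2}N)$. Here, $O$ refers to $s\to\infty$. Union bounds prove the claim for large $s$.

Let $U$ consist of $\lceil s^{-1/2}N\rceil$ uncovered vertices in $I\setminus D$. By (i), $U$ has at least $21s^{1/4}N$ neighbors in $I\setminus(U\cup D)$. If one of them is uncovered, a single edge is an augmenting path. Otherwise, all of them have partners in $I$ or in the three cells on either side. So there is a set $V$ of at least $3s^{1/4}N$ neighbors of $U$ whose partners lie in a common cell.

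Assign to each $x\in V$ a neighbor $f(x)\in U$. The fibers of $f$ have size at most $\sqrt N$. Hence, we can split $V$ into sets $V_1$ and $V_2$ of size at least $s^{1/4}N$ with $f(V_1)\cap f(V_2)=\emptyset$. By (ii), there are $x\in V_1$ and $y\in V_2$ whose partners $x'$ and $y'$ are adjacent. If $\{x,y\}\in M$, then $f(x),x,y,f(y)$ is an augmenting path. Otherwise, $f(x),x,x',y',y,f(y)$ is one.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plan}]
Let $s_0$ be large in terms of $\eps$, let $\lambda=3s_0$, and let $K=2^Js_0$ for an arbitrary integer $J\ge1$. Whp, Lemma~\ref{lem:augment} holds for all $s\in\{s_0,2s_0,\dots,K\}$.

We start with $M_\lambda$. Its edges have length at most $\lambda$, so whp $c_{M_\lambda}\le2\lambda N$ everywhere. Between two points, $c_{M_\lambda}$ changes by at most the number of vertices between them. Applying Lemma~\ref{lem:local} on a fine finite grid, we find that whp
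\[
c_{M_\lambda}(x)\le(\tfrac{\pi^2}{24}+\eps)N\qquad\text{for all }x\in[r,K-r],
\]
where $r$ does not depend on $K$. Moreover, every $s_0$-cell has fewer than $s_0^{-1/2}N$ uncovered vertices. Otherwise, Lemma~\ref{lem:augment} would give an augmentation that adds length less than $3s_0=\lambda$ and saves a penalty of $\lambda$, contradicting optimality.

For $s=2s_0,4s_0,\dots,K$ in turn, we augment by Lemma~\ref{lem:augment} until every $s$-cell has fewer than $s^{-1/2}N$ uncovered vertices. All edges keep length at most $3s$, and covered vertices stay covered. At the start of the round for $s$, each $s$-cell has at most $2(s/2)^{-1/2}N\le3s^{-1/2}N$ uncovered vertices. This bounds the number of augmentations made for that cell.

An augmentation raises $c_M(x)$ by at most $3$, and only augmentations made for seven of the cells can raise it at a given $x$. So the round raises $c_M$ by at most $63s^{-1/2}N$ at every point. The sum over all rounds is at most $\eps N$ if $s_0$ is large. At the end, fewer than $K^{-1/2}N$ vertices are uncovered.

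Now let $D$ be given, and delete $D$ together with the matching edges incident to it. This uncovers at most $|D|$ further vertices. Apply Lemma~\ref{lem:augment} in $G-D$ with $s=K$. After at most $|D|$ augmentations, fewer than $K^{-1/2}N$ vertices are uncovered, and $c_M$ has risen by at most $3\eps N$. The lemma follows with $C=\max\{r,2\lambda+1\}$.
\end{proof}

\section{Analysis of the Safety Net}\label{app:net}

Both proofs use the following observation. Outside of checks and rescues, private indicators are read only in (R1), and only for pairs in which one agent never enters $P$. Hence, if both $u$ and $v$ enter $P$, the indicator $v\to u$ is used only in the checks and the rescue of $v$.

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
Condition on the arrivals, sojourn times, signals, public indicators, and the randomness of the base rule. Let the \emph{history} at some step consist of the outcomes of all previous checks and rescues, and of the private indicators read in (R1) outside of checks. The history determines the evolution of $P$ so far. The event that a given history occurs is an intersection of events, each of which involves only the indicators belonging to one agent. So, given the history, the indicators belonging to different agents are independent.

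Consider the checks at time $t_j$, and let $v\in P$. Her indicators toward agents who have entered $P$ are conditioned only on having passed her earlier checks. This is an increasing event, whereas failing the present check is a decreasing event. Under a product measure, an increasing and a decreasing event are negatively correlated \citep{Har60}. If $|P|\ge\sigma m$, then $v$ therefore fails with conditional probability at most
\[
\p\bigl(\operatorname{Bin}(|P|-1,p_1)<\gamma\sigma d/2\bigr)\le e^{-\gamma\sigma d/9}
\]
for large $m$, by Chernoff's bound. These failures are conditionally independent. The same bound holds for a check on arrival, which reads fresh indicators.

Whp, each period contains at most $(2E+2)m$ checks. By the law of large numbers, whp at most $d^{-9}m$ of those made while $|P|\ge\sigma m$ fail. Together with the requested rescues, this gives at most $d^{-8}m$ incidents per period.

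Every exceptional agent is the subject of an incident or is matched with such a subject. So each incident accounts for at most two exceptional agents, and their sojourns overlap. If one of them is alive during the current period, then the incident took place within the last $3R$ time units. These meet at most $3R/h+2\le4d^3$ periods. Hence, there are at most $8d^{-5}m\le d^{-4}m$ such agents.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Let $\mathcal G$ be the event that the assumptions of the lemma and the conclusion of Lemma~\ref{lem:exceptional} hold. As $\p(\mathcal G)\to1$, the Cauchy--Schwarz inequality shows that the expected number of agents lost outside $\mathcal G$ is negligible compared to $m$. A regular agent who is not matched is either abandoned or reaches her deadline in $Q$.

\emph{Abandoned agents.} Condition on the arrivals and fix a regular agent $v$. Consider a modified run in which $v$ passes every check automatically and is abandoned if her rescue is ever called for. If $v$ enters $P$ in the true run, then the two runs agree until she is rescued. The modified run never reads an indicator $v\to u$ for an agent $u$ who enters $P$. Given the modified run, these indicators are thus independent with mean $p_1$.

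Agent $v$ has at most $R/h+2\le2d^3$ checks. For each of them, consider the first $\lfloor20hm\rfloor$ agents other than $v$ who leave $P$ after this check in the modified run, or all of them if there are fewer.

Suppose that $\mathcal G$ occurs and $v$ is abandoned in the true run. Her rescue takes place in the period of her last passed check or in the next one. By then, all of the at least $k$ private neighbors counted in this check have left $P$. So one of the sets above contains $k$ private neighbors of $v$. This has probability at most
\begin{equation}\label{eq:abandon}
2d^3\binom{\lfloor20hm\rfloor}{k}p_1^k\le2d^3\Bigl(\frac{40e\,h}{\gamma\sigma}\Bigr)^k=e^{-\Omega(d\ln d)},
\end{equation}
because $h\le d^{-1/2}$ and $k\ge\gamma\sigma d/2$.

\emph{The waiting room.} Let $\zeta$ be the first time $t$ at which $|P|<\psi(t)m$ or $|Q|>d^{-4}m$. Members of $Q$ are exceptional and alive, so this does not happen on $\mathcal G$. The sojourn time and the compatibilities of an arriving agent are independent of each other and of the past. Before time $\zeta$, agents with truncated sojourn time in $dx$ therefore enter $Q$ at rate at most
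\[
m\,\p(X\wedge R\in dx)\,(1-p)^{|P|}\le m\,\p(X\wedge R\in dx)\,e^{-d\psi(t)}.
\]
A member of $Q$ is matched as soon as an arriving agent is compatible with her and with no other member of $Q$. Before time $\zeta$, such agents arrive at rate at least $d(1-p)^{|Q|}\ge d(1-d^{-3})$. Hence, the expected number of agents who reach their deadline in $Q$ before time $\zeta$ is at most
\[
m\,\E\bigl[e^{-d(1-d^{-3})(X\wedge R)}\bigr]\int_0^Se^{-d\psi(t)}\,dt.
\]
By Jensen's inequality and $\varphi(d)\ge e^{-dE}$, the expectation is at most
\[
\bigl(\varphi(d)+e^{-d^3}\bigr)^{1-d^{-3}}=(1+o(1))\varphi(d).
\]

Dividing by the expected number $m(R+S)$ of arrivals in an epoch, and adding the agents who are not regular, we obtain
\[
\fl\le(1+o(1))\,\varphi(d)\cdot\frac1S\int_0^Se^{-d\psi(t)}\,dt+e^{-\Omega(d\ln d)}+2e^{-3dE}.
\]
Since $\varphi(d)e^{-d\psi(t)}\ge e^{-2dE}$, the last two terms are negligible compared to the first.
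\end{proof}

\end{document}
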